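# A short self-contained proof that equilibria of thin elastic strips converge to the elastica

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mora, Müller and Schultz proved that stationary points of the nonlinear elastic energy of a strip of thickness $h$, with energy $O(h^2)$ per unit height, subconverge to solutions of the elastica equation. We give an elementary proof of their theorem. One test function, built from the solution itself, yields an exact balance of moments that passes to the limit under weak convergence of the stress. No compensated compactness, truncation or smoothing of rotations is needed. We also include a short proof of the planar rigidity estimate, so that only textbook facts are assumed.

## 1. The theorem

Let $\Omega=(0,L)\times(-\frac12,\frac12)$ and $\nabla_h y=(\partial_1y\,|\,h^{-1}\partial_2y)$. We write
$$
\langle u\rangle(x_1)=\int_{-1/2}^{1/2}u(x_1,x_2)\,dx_2,\qquad 
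J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Thus $\langle x_2\rangle=0$, $\langle x_2^2\rangle=\frac1{12}$, and $e^{\theta J}$ is the rotation by $\theta$. Functions of $x_1$ are also regarded as functions on $\Omega$. The $L^2$ norm is denoted by $\|\cdot\|$, and constants $C$ do not depend on $h$.

As in [MMS], the energy density $W:\mathbb R^{2\times2}\to[0,\infty)$ satisfies:

- **(H1)** $W(RF)=W(F)$ for all $F$ and all $R\in SO(2)$.
- **(H2)** $W=0$ on $SO(2)$.
- **(H3)** $W(F)\ge c\operatorname{dist}^2(F,SO(2))$ for some $c>0$.
- **(H4)** $W$ is $C^2$ in a neighbourhood of $SO(2)$.
- **(H5)** $W$ is differentiable and $DW$ is globally Lipschitz.

We record the usual consequences. Differentiating (H1), in $F$ and along $R=e^{tJ}$, gives
$$
DW(RF)=R\,DW(F),\qquad DW(F):JF=0. \tag{1}
$$
Let $\mathcal L=D^2W(\mathrm{Id})$. Since $DW(e^{tJ})=0$ for all $t$, we have $\mathcal LJ=0$. As $\mathcal L$ is self-adjoint, $\mathcal LA=\mathcal L(\operatorname{sym}A)$ is symmetric for every $A$. Symmetric matrices are normal to $SO(2)$ at $\mathrm{Id}$, so by (H3) $\mathcal L$ is positive definite on them. Using the inverse of $\mathcal L$ on symmetric matrices, define Young's modulus $E>0$ by
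$$
E^{-1}=\mathcal L^{-1}(e_1\otimes e_1):(e_1\otimes e_1).
$$
A symmetric matrix with zero second column is a multiple of $e_1\otimes e_1$. Hence
$$
(\mathcal LA)e_2=0\quad\Longrightarrow\quad(\mathcal LA)_{11}=EA_{11}. \tag{2}
$$

Let $g\in L^1((0,L);\mathbb R^2)$ and $\tilde g(x_1)=\int_L^{x_1}g$. Consider the functional $\int_\Omega\big(W(\nabla_hy)-h^2g\cdot y\big)\,dx$, with the end $x_1=0$ clamped and the rest of the boundary free. A map $y\in H^1(\Omega;\mathbb R^2)$ is a *stationary point* if $y(0,x_2)=(0,hx_2)$ and
$$
\int_\Omega DW(\nabla_hy):\nabla_h\psi\,dx=h^2\int_\Omega g\cdot\psi\,dx \tag{3}
$$
for all $\psi\in H^1(\Omega;\mathbb R^2)$ vanishing on $\{x_1=0\}$. By integration by parts, the right-hand side equals $-h^2\int_0^L\tilde g\cdot\langle\psi\rangle'\,dx_1$.

**Theorem** ([MMS, Theorem 1.1]). *Assume (H1)–(H5). Let $y_h$, $h\to0$, be a sequence of stationary points with $\int_\Omega W(\nabla_hy_h)\,dx\le Ch^2$. Then, along a subsequence, $y_h\to\bar y$ in $H^1(\Omega;\mathbb R^2)$, where*
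$$
\partial_1\bar y=\binom{\cos\theta}{\sin\theta},\qquad\partial_2\bar y=0,
$$
*and $\theta\in C^2([0,L])$ solves*
$$
-\frac E{12}\theta''+\tilde g\cdot\binom{-\sin\theta}{\cos\theta}=0,\qquad\theta(0)=0,\qquad\theta'(L)=0. \tag{4}
$$

## 2. Earlier proofs and what is new

The proof in [MMS] starts from the rigidity estimate of Friesecke, James and Müller [FJM]. It constructs smooth rotations $R^{(h)}(x_1)$ close to $\nabla_hy_h$, with bounds on two derivatives and on $R^{(h)}(0)-\mathrm{Id}$. It writes $y_h$ as a rod deformation built from $R^{(h)}$ plus a corrector $hz^{(h)}$, and tests (3) with $\varphi(x_1)x_2R^{(h)}e_1$. The resulting equation contains two products of weakly convergent sequences: curvature times stress, and strain times stress. These are handled by div-curl arguments and by strong convergence of a truncated stress, obtained from a refined Lipschitz truncation on thin domains.

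Mora and Müller [MM] treat three-dimensional rods with the same ingredients. Pawelczyk [P] extends their result to inhomogeneous rods and simplifies parts of their stress analysis by exploiting cancellations. His proof still rests on the smooth rotations and the corrector of [MM]. Davoli and Mora [DM] allow physical growth conditions on $W$, but at lower energies, where rotations are small.

The theorem is not new. The contribution here is the proof, which differs from those above in two ways.

1. **An exact moment identity.** We rotate each *deformed* cross-section infinitesimally about its own centroid. Frame indifference then cancels the singular term pointwise and gives identity (5). This identity involves no approximating rotation, and no product of two weakly convergent sequences ever appears.

2. **An explicit director.** The first moment $d_h=12h^{-1}\langle x_2y_h\rangle$ satisfies the clamping condition exactly, and its derivative is exactly a moment of the strain. The single formula (8) gives compactness, the condition $\theta(0)=0$ and the strain–curvature relation. Piecewise constant rotations therefore suffice. We never smooth them, compare neighbouring values or estimate them at the clamped end, and we need no corrector.

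Several ingredients have precedents. Exact balance of moments is classical in rod mechanics [A], and cross-sectional moments are a standard way to describe rod displacements [G]. Our test function is related in spirit to the multiplicative recovery sequences that Neukamm and Richter [NR] use for inelastic rods with strain-gradient regularisation. Step 3 below is the standard identification of the weak limit of the stress, as in [MMS], and is proved again here.

We use the following special case of [FJM, Theorem 3.1], on which the earlier proofs also rely. It is proved in Section 4, which a reader who knows it can skip.

**Lemma** (rigidity). *There is a constant $C_0$ such that for every open axis-parallel square $K$ and every $v\in H^1(K;\mathbb R^2)$, some $Q\in SO(2)$ satisfies*
$$
\int_K|\nabla v-Q|^2\le C_0\int_K\operatorname{dist}^2(\nabla v,SO(2)).
$$

## 3. Proof of the theorem

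Set
$$
F_h=\nabla_hy_h,\qquad S_h=\frac1hDW(F_h),\qquad p_h=\frac{y_h-\langle y_h\rangle}{h}.
$$
We assume $h<L$ and pass to subsequences without relabelling.

### Step 1. The exact balance of moments

Let $\varphi\in C^\infty([0,L])$ with $\varphi(0)=0$, and put
$$
\psi=\varphi\,Jp_h+\frac1h\int_0^{x_1}\varphi\,J\langle y_h\rangle'\,ds .
$$
This function belongs to $H^1(\Omega;\mathbb R^2)$ and vanishes on $\{x_1=0\}$. Differentiating, and using $\langle p_h\rangle=0$, we find
$$
\nabla_h\psi=\varphi'\,Jp_h\otimes e_1+\frac\varphi h\,JF_h,\qquad
\langle\psi\rangle'=\frac\varphi h\,J\langle y_h\rangle'.
$$
By (1), $DW(F_h):JF_h=0$. So (3), divided by $h$, becomes
$$
\boxed{\ \int_\Omega\varphi'\,S_he_1\cdot Jp_h\,dx+\int_0^L\varphi\,\tilde g\cdot J\langle y_h\rangle'\,dx_1=0.\ } \tag{5}
$$
It remains to find the strong $L^2$ limits of $p_h$ and $\langle y_h\rangle'$, and the weak $L^2$ limit of $S_h$.

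### Step 2. Compactness and curvature

Consider the intervals $T=(jh,(j+1)h)\subset(0,L)$, $j=0,1,\dots$, together with $T=(L-h,L)$. Apply the Lemma to $v(z)=y_h(z_1,z_2/h)$ on each square $T\times(-\frac h2,\frac h2)$. Let $R_h(x_1)\in SO(2)$ be the rotation obtained for the first of these intervals that contains $x_1$. Almost every $x_1$ lies in one or two intervals, so (H3) and the energy bound give $\|F_h-R_h\|\le Ch$. Hence we may write
$$
F_h=R_h(\mathrm{Id}+hG_h),\qquad G_h\rightharpoonup G\ \text{ in }L^2(\Omega). \tag{6}
$$

The function $p_h-x_2R_he_2$ has mean zero on almost every cross-section, and its $x_2$-derivative is $(F_h-R_h)e_2$. Poincaré's inequality in $x_2$ gives
$$
\|p_h-x_2R_he_2\|\le Ch. \tag{7}
$$

Define
$$
d_h=12\langle x_2p_h\rangle=\frac{12}h\langle x_2y_h\rangle\in H^1((0,L);\mathbb R^2).
$$
By (7), $\|d_h-R_he_2\|\le Ch$. The boundary condition, (6) and $\langle x_2\rangle=0$ give
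$$
d_h(0)=e_2,\qquad d_h'=\frac{12}h\langle x_2F_he_1\rangle=12R_h\langle x_2G_he_1\rangle. \tag{8}
$$
Thus $d_h$ is bounded in $H^1$, and a subsequence converges weakly in $H^1$ and uniformly to some $d$. It follows that $R_he_2\to d$ in $L^2$, that $|d|=1$, and that $d(0)=e_2$. We can therefore write
$$
d=Re_2,\qquad R=e^{\theta J},\qquad\theta\in H^1(0,L),\qquad\theta(0)=0.
$$
Since $R_he_1=-JR_he_2$, we get $R_h\to R$ in $L^2$. By (6) and (7),
$$
F_h\to R,\qquad J\langle y_h\rangle'\to Re_2,\qquad Jp_h\to-x_2Re_1\qquad\text{strongly in }L^2. \tag{9}
$$
In particular $\nabla y_h\to(Re_1\,|\,0)$ in $L^2$. As $|y_h(0,x_2)|\le h$, Poincaré's inequality shows that $y_h\to\bar y:=\int_0^{x_1}Re_1\,ds$ in $H^1(\Omega;\mathbb R^2)$.

We also have
$$
u_h\rightharpoonup u\ \text{ in }L^2\quad\Longrightarrow\quad R_hu_h\rightharpoonup Ru\ \text{ in }L^2. \tag{10}
$$
Indeed, $R_hu_h$ is bounded in $L^2$, and $R_h^T\eta\to R^T\eta$ in $L^2$ for every bounded $\eta$. Passing to the limit in (8) now gives $-\theta'Re_1=d'=12R\langle x_2Ge_1\rangle$. Hence
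$$
\langle x_2G_{11}\rangle=-\frac{\theta'}{12}. \tag{11}
$$

### Step 3. The weak limit of the stress

By (1) and (6), $S_h=R_h\sigma_h$, where $\sigma_h=h^{-1}DW(\mathrm{Id}+hG_h)$. By (H5), $|DW(\mathrm{Id}+A)|\le C|A|$, so $\sigma_h$ is bounded in $L^2$. Using this bound for large $A$ and (H4) for small $A$, we find for each $\varepsilon>0$ a constant $C_\varepsilon$ such that
$$
|DW(\mathrm{Id}+A)-\mathcal LA|\le\varepsilon|A|+C_\varepsilon|A|^2\qquad\text{for all }A.
$$
Therefore
$$
\|\sigma_h-\mathcal LG_h\|_{L^1}\le\varepsilon\|G_h\|_{L^1}+C_\varepsilon h\|G_h\|^2,
$$
and so $\sigma_h-\mathcal LG_h\to0$ in $L^1$. With the $L^2$ bound this gives $\sigma_h\rightharpoonup\sigma:=\mathcal LG$ in $L^2$. By (10),
$$
S_h\rightharpoonup R\sigma\quad\text{in }L^2(\Omega). \tag{12}
$$

Given $\eta\in C_c^\infty(\Omega;\mathbb R^2)$, test (3) with $\psi(x)=\int_0^{x_2}\eta(x_1,t)\,dt$:
$$
\int_\Omega\big(h\,S_he_1\cdot\partial_1\psi+S_he_2\cdot\eta\big)\,dx=h^2\int_\Omega g\cdot\psi\,dx.
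$$
In the limit, $\int_\Omega R\sigma e_2\cdot\eta\,dx=0$. Thus $\sigma e_2=0$, and (2) gives $\sigma_{11}=EG_{11}$. By (11),
$$
\langle x_2\sigma_{11}\rangle=-\frac E{12}\theta'. \tag{13}
$$

### Step 4. Passage to the limit

By (9) and (12), the first integral in (5) tends to $-\int_\Omega\varphi'x_2\sigma_{11}\,dx$, and the second tends to $\int_0^L\varphi\,\tilde g\cdot Re_2\,dx_1$. By (13),
$$
\int_0^L\Big(\frac E{12}\theta'\varphi'+\varphi\,\tilde g\cdot\binom{-\sin\theta}{\cos\theta}\Big)\,dx_1=0
$$
for all $\varphi\in C^\infty([0,L])$ with $\varphi(0)=0$.

Compactly supported $\varphi$ give the differential equation in (4). Since $\tilde g$ and $\theta$ are continuous, $\theta\in C^2([0,L])$. Taking $\varphi(L)\neq0$ then gives $\theta'(L)=0$. The condition $\theta(0)=0$ and the convergence $y_h\to\bar y$ were proved in Step 2. $\qquad\blacksquare$

## 4. Proof of the rigidity lemma

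We follow the general plan of [FJM]: replace the map by a regular one, prove an interior estimate, and reach the boundary by a weighted inequality. In the plane, complex variables make each step short. The possibility of such a shortcut is mentioned in [MMS]. See [LM] for the splitting into conformal and anticonformal parts, and [C] for a recent account of the general estimate.

By translation and scaling, assume $K=(-1,1)^2$. Put $\delta=\|\operatorname{dist}(\nabla v,SO(2))\|$, with norms now taken over $K$. Identify $\mathbb R^2$ with $\mathbb C$ and rotations with unit complex numbers $q$. With $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$,
$$
|\nabla v-q|^2=2|\partial v-q|^2+2|\bar\partial v|^2 .
$$
Minimising pointwise over $q$ shows that $\|\bar\partial v\|\le\delta$ and $\big\||\partial v|-1\big\|\le\delta$. It therefore suffices to find a unit $q$ with $\|\partial v-q\|\le C\delta$.

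**(a) Holomorphic replacement.** Let $X$ be the closure of $\{\partial\phi:\phi\in C_c^\infty(K;\mathbb C)\}$ in $L^2(K;\mathbb C)$, and let $f$ be the orthogonal projection of $\partial v$ onto $X^\perp$. Then $\bar\partial f=0$ in distributions, so $f$ is holomorphic by Weyl's lemma.

Integrating by parts twice gives $(\partial u,\partial\phi)_{L^2}=(\bar\partial u,\bar\partial\phi)_{L^2}$ for all $u\in H^1(K;\mathbb C)$. Taking $u=v$ and $u=\phi$, we obtain
$$
|(\partial v-f,\partial\phi)_{L^2}|=|(\bar\partial v,\bar\partial\phi)_{L^2}|\le\delta\|\bar\partial\phi\|=\delta\|\partial\phi\|.
$$
Since $\partial v-f\in X$, it follows that
$$
\|\partial v-f\|\le\delta,\qquad\big\||f|-1\big\|\le2\delta. \tag{14}
$$

**(b) Interior estimate.** We claim that every holomorphic function $k$ on a disc $B_r(z)$ satisfies
$$
r^4|k'(z)|^2\le C\int_{B_r(z)}(|k|-1)^2. \tag{15}
$$
By scaling, consider the unit disc $B_1$. If the claim fails, there are holomorphic $k_n$ with $|k_n'(0)|>n\varepsilon_n$, where $\varepsilon_n=\big\||k_n|-1\big\|_{L^2(B_1)}$. Cauchy's estimate gives $|k_n'(0)|\le C(1+\varepsilon_n)$, so $\varepsilon_n\to0$.

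The $k_n$ are then bounded in $L^2$, hence locally uniformly bounded. By Montel's theorem a subsequence converges locally uniformly, and its limit has modulus one. So $\frac12\le|k_n|\le2$ on $B_{1/2}$ for large $n$. On that disc $u_n=\log|k_n|$ is harmonic and $|u_n|\le2\big||k_n|-1\big|$. The gradient estimate for harmonic functions gives
$$
|k_n'(0)|=|k_n(0)|\,|\nabla u_n(0)|\le C\|u_n\|_{L^2(B_{1/2})}\le C\varepsilon_n,
$$
a contradiction.

**(c) Up to the boundary.** Let $\rho(z)=\operatorname{dist}(z,\partial K)$, and apply (15) to $f$ with $r=\rho(z)/2$. With (14), this shows that $|f'|\le C\delta$ on $\frac12K$. Moreover, $|\zeta-z|<\rho(z)/2$ implies $|\zeta-z|<\rho(\zeta)<2\rho(z)$. Hence, by Fubini's theorem,
$$
\int_K\rho^2|f'|^2\le C\int_K(|f(\zeta)|-1)^2\,\frac{|B_{\rho(\zeta)}(\zeta)|}{\rho(\zeta)^2}\,d\zeta\le C\delta^2. \tag{16}
$$

If $u\in C^1([0,1);\mathbb C)$ and $u(0)=0$, then $\int_0^b|u|^2\,dt=2\int_0^b(b-t)\operatorname{Re}(\bar uu')\,dt$ for $b<1$. Applying the Cauchy–Schwarz inequality and letting $b\to1$ gives Hardy's inequality
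$$
\int_0^1|u|^2\,dt\le4\int_0^1(1-t)^2|u'|^2\,dt.
$$
Apply this to $u(t)=f(t\omega)-f(0)$ for $\omega\in\partial K$. We have $|\omega|^2\le2$ and $\rho(t\omega)=1-t$, and the area element is $t\,dt\,d\omega$, where $d\omega$ is arc length. Splitting the integral at $t=\frac12$ and using (16),
$$
\|f-f(0)\|^2\le8\int_{\partial K}\int_0^1(1-t)^2|f'(t\omega)|^2\,dt\,d\omega
\le C\sup_{\frac12K}|f'|^2+16\int_K\rho^2|f'|^2\le C\delta^2 .
$$

Finally, let $q$ be a unit complex number nearest to $f(0)$. At every point of $K$,
$$
|f(0)-q|=\big||f(0)|-1\big|\le|f-f(0)|+\big||f|-1\big|.
$$
Taking $L^2$ norms gives $|f(0)-q|\le C\delta$. Thus $\|f-q\|\le C\delta$, and (14) yields $\|\partial v-q\|\le C\delta$. $\qquad\blacksquare$
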